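\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\fourier}{\mathcal{F}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\arc}{\mathcal{A}}
\newcommand{\hardy}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-symmetric L\'evy processes killed upon hitting $0$]{Spectral theory for non-symmetric L\'evy processes with completely monotone jumps killed upon hitting the origin}
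\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We find the density of the hitting time of a point, and the transition density of the process killed at that time, for every one-dimensional L\'evy process with completely monotone jumps which hits points. Both are absolutely convergent integrals of explicit generalised eigenfunctions over a set of real eigenvalues. No symmetry, scaling or growth condition is imposed. The formulae hold at all times if the paths have unbounded variation, and beyond a sharp threshold otherwise. For the same processes we also obtain the distribution of the supremum and the transition density in a half-line.
\end{abstract}

\maketitle

\section{Introduction}

For a symmetric L\'evy process with a sufficiently regular exponent, Kwa\'snicki~\cite{K12} expressed the law of the hitting time of a point as an integral of explicit eigenfunctions. Symmetry is essential in that work, as it makes the killed semigroup self-adjoint. Among non-symmetric processes with two-sided jumps, such a formula appears to be known only for stable ones, by the work of Mucha~\cite{Mu}. Here we prove it for all processes with completely monotone jumps.

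Let $X_t$ be a real L\'evy process which is not deterministic, and write $\ex e^{i\xi X_t}=e^{-t\Psi(\xi)}$. It has \emph{completely monotone jumps} if its L\'evy measure has a density $\nu$ such that $\nu(x)$ and $\nu(-x)$ are completely monotone on $(0,\infty)$. The drift and the Gaussian part are arbitrary. In this case $\Psi$ extends from $(0,\infty)$ to a holomorphic function in $\HH=\{\re\xi>0\}$, and for $\lambda>0$ the equation $\Psi(\zeta)=\lambda$ has at most one solution in $\HH$. Let $Z$ be the set of $\lambda>0$ for which there is one, and denote it by
\[
 \zeta_\lambda=a_\lambda+ib_\lambda,\qquad \lambda\in Z.
\]
The set $Z$ is open and $\zeta_\lambda$ is real-analytic. A prime denotes the derivative in $\lambda$, so $\zeta'_\lambda=1/\Psi'(\zeta_\lambda)$. We write $\tau_x$ for the hitting time of $\{x\}$, $x_+=\max(x,0)$ and $\fourier G(\xi)=\int e^{i\xi x}G(x)dx$. Our main result reads as follows.

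\begin{theorem}\label{th:tau}
Suppose that $X_t$ has completely monotone jumps and
\begin{equation}\label{eq:H}
 \int_0^\infty\re\frac{1}{1+\Psi(\xi)}\,d\xi<\infty .
\end{equation}
Let $j=0$ if $X_t$ has unbounded variation, and $j=1/d$ if it has bounded variation and drift $d$ (then necessarily $d\ne0$). For every $x\ne0$, the law of $\tau_x$ has on $((jx)_+,\infty)$ the density
\begin{equation}\label{eq:tau}
 \frac{\pr(\tau_x\in dt)}{dt}=\frac1\pi\int_Z e^{-t\lambda}c_\lambda F_\lambda(x)\,d\lambda .
\end{equation}
Here
\begin{equation}\label{eq:F}
 F_\lambda(x)=e^{b_\lambda x}\sin\bigl(a_\lambda|x|+\thet_\lambda-\beta_\lambda\sign x\bigr)-\frac{\cos\thet_\lambda}{|\zeta'_\lambda|}\,G_\lambda(x).
\end{equation}
The function $G_\lambda$ is bounded, integrable and completely monotone in $|x|$ on each half-line, and
\begin{equation}\label{eq:G}
 \fourier G_\lambda(\xi)=\frac{1}{\Psi(\xi)-\lambda}-\frac{\zeta'_\lambda}{\xi-\zeta_\lambda}+\frac{\overline{\zeta'_\lambda}}{\xi+\overline{\zeta_\lambda}} .
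\end{equation}
With $K_\lambda=\frac12(G_\lambda(0+)+G_\lambda(0-)+|j|)$, the constants are
\[
 \beta_\lambda=\Arg\zeta'_\lambda,\qquad
 \thet_\lambda=\Arg(a'_\lambda+iK_\lambda)\in[0,\pi],\qquad
 c_\lambda=\frac{|\zeta'_\lambda|}{|a'_\lambda+iK_\lambda|}\in(0,1].
\]
\end{theorem}

\begin{remark}
We will see that $|c_\lambda F_\lambda(x)|\le e^{b_\lambda x}+2$, and that $b_\lambda/\lambda\to j$ as $\lambda\to\infty$ in $Z$. Hence the integral in~\eqref{eq:tau} converges absolutely, and the density is holomorphic in $\re t>(jx)_+$. The restriction on $t$ is void for processes of unbounded variation, and in general it cannot be relaxed (Example~\ref{ex:risk}).
\end{remark}

\begin{remark}
In the symmetric case $b_\lambda=\beta_\lambda=0$, and $F_\lambda$ is the eigenfunction of~\cite{K12}. In general $F_\lambda$ grows exponentially in one direction and has different phases on the two half-lines. The set $Z$ may be bounded or disconnected. As in~\cite{KK,Mu}, we call $F_\lambda$ a generalised eigenfunction because of its role in the expansions. The transition operators need not be defined on $F_\lambda$, and $Z$ need not describe the spectrum in $L^2$.
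\end{remark}

By Kesten's theorem~\cite{Ke}, condition~\eqref{eq:H} says exactly that $X_t$ hits some point $x\neq0$ with positive probability. The only real assumption is therefore complete monotonicity. This class, introduced by Rogers~\cite{Ro}, contains stable, tempered stable, variance gamma, normal inverse Gaussian, Meixner, hyperexponential and meromorphic processes, and it is closed under independent sums. We note that~\cite{K12} also covers some symmetric processes outside this class.

The same functions give the transition density of the killed process. We write $\pr_x$ for the law of the process started at $x$.

\begin{theorem}\label{th:kernel}
Under the assumptions of Theorem~\ref{th:tau}, let $t>0$ and $x\ne0$. On the set of $y\ne0$ with $t>(-jx)_++(jy)_+$, the measure $\pr_x(X_t\in dy,\,t<\tau_0)$ has the density
\begin{equation}\label{eq:kernel}
 \frac1\pi\int_Z e^{-t\lambda}\Bigl(F_\lambda(-x)F_\lambda(y)+e^{b_\lambda(y-x)}\sin(a_\lambda x)\sin(a_\lambda y)\Bigr)\frac{|\zeta'_\lambda|^2}{a'_\lambda}\,d\lambda .
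\end{equation}
The zeros of $a'_\lambda$ are isolated in $Z$, and the integral converges absolutely.
\end{theorem}

For the half-line we only need to assume that
\begin{equation}\label{eq:L}
 \ell=\lim_{\xi\to+\infty}\frac{\xi}{\Psi(\xi)}\quad\text{exists in }\C .
\end{equation}
This follows from~\eqref{eq:H}, with $\ell=ij$ (Lemma~\ref{lem:u}), so we may put $j=\im\ell$ in general. It also holds for Cauchy, normal inverse Gaussian and Meixner processes. For $\lambda\in Z$,
\begin{equation}\label{eq:g}
 g_\lambda(\xi)=\frac{(\xi-\zeta_\lambda)(\xi+\overline{\zeta_\lambda})}{\Psi(\xi)-\lambda}
\end{equation}
is the exponent of a killed L\'evy process. Let $g^\pm_\lambda$ be its Wiener--Hopf factors, normalised by $g_\lambda^\pm(0)=1$ (see Section~\ref{sec:levy}). Let $F^\pm_\lambda$ be the continuous functions on $[0,\infty)$ with Laplace transforms
\begin{equation}\label{eq:Fpm}
 \laplace F^\pm_\lambda(s)=\frac{a_\lambda\, g^\pm_\lambda(s)}{(s\mp b_\lambda)^2+a_\lambda^2},\qquad s>(\pm b_\lambda)_+ .
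\end{equation}
We write $\overline X_t$ and $\underline X_t$ for the supremum and the infimum over $[0,t]$.

\begin{theorem}\label{th:half}
Suppose that $X_t$ has completely monotone jumps and satisfies~\eqref{eq:L}. Let $x>0$. For $t>(jx)_+$,
\begin{equation}\label{eq:sup}
 \pr(\overline X_t\le x<\overline X_\infty)=\frac1\pi\int_Z e^{-t\lambda}F^+_\lambda(x)\,\frac{d\lambda}{\lambda}.
\end{equation}
On the set of $y>0$ with $t>(-jx)_++(jy)_+$, the measure $\pr_x(X_t\in dy,\,\underline X_t>0)$ has the density
\begin{equation}\label{eq:halfkernel}
 \frac1\pi\int_Z e^{-t\lambda}F^-_\lambda(x)F^+_\lambda(y)\,\frac{|\zeta_\lambda|^2}{\lambda a_\lambda}\,d\lambda .
\end{equation}
Both integrals converge absolutely.
\end{theorem}

The starting point is an expansion for the free process. It has a converse, which shows that the class we work with cannot be enlarged if the expansion is to survive the addition of a drift.

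\begin{proposition}\label{prop:free}
\textup{(a)} Under the assumptions of Theorem~\ref{th:half}, the law of $X_t$ has on $\{x:jx<t\}$ the density
\begin{equation}\label{eq:free}
 p_t(x)=\frac t\pi\int_Z e^{-t\lambda}e^{b_\lambda x}\,\frac{\sin(a_\lambda x)}{x}\,d\lambda .
\end{equation}
In particular, $p_t(0)/t$ is completely monotone in $t$.

\textup{(b)} Let $X_t$ be any L\'evy process with jointly continuous densities $p_t(x)$. If $p_t(vt)/t$ is completely monotone in $t$ for every $v\in\R$, then $X_t$ has completely monotone jumps.
\end{proposition}

Let us describe the main difficulty. If $u_z(x)$ is the $z$-potential density, then $\ex e^{-z\tau_x}=u_z(x)/\ph(z)$, where $\ph(z)=\sup_x u_z(x)$. Formula~\eqref{eq:free} continues both functions to $z\in\C\setminus(-\infty,0]$. A zero of $\ph$ there would contribute a non-real eigenvalue, and small values near the cut could contribute a singular part. In the symmetric case $\ph$ is a Stieltjes function, but in general it is not. We prove instead that $\re\ph>0$ in the slit plane, and that $\ph$ dominates $u_z(x)$ on the cut. On $Z$ this comes from evaluating $u_z$ at the two sides of $x=0$: the oscillating terms enter the real part with opposite signs, and only the non-negative function $G_\lambda$ remains in the average.

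Exact results on $\tau_x$ for processes with two-sided jumps have mostly concerned the stable case; see~\cite{KKPW,LS,Mu,YYY}. The formula of~\cite{K12} was used for estimates and asymptotics in~\cite{JK}. Estimates of $\pr(\tau_x>t)$ by other methods are given in~\cite{GR} for symmetric processes, and in~\cite{GLM} for non-symmetric ones under scaling conditions.

For the half-line, symmetric processes were treated in~\cite{K11,KMR} and stable ones in~\cite{KK}. The curve $\zeta_\lambda$, called the spine, was studied by Kwa\'snicki in~\cite{K19}, and we use two of the main results of that paper. The functions $g_\lambda$ and $F^\pm_\lambda$ appear, up to normalisation, in his work~\cite{K22}. There the Laplace transform of the transition density in a half-line is found in general, while pointwise formulae of the type~\eqref{eq:sup} and~\eqref{eq:halfkernel} are proved under additional regularity and growth conditions. What is new in Theorem~\ref{th:half} is that~\eqref{eq:L} suffices, and so no further condition is needed for a process which hits points.

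Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:eigen} we study $\zeta_\lambda$ and $G_\lambda$ and prove Proposition~\ref{prop:free}. Theorems~\ref{th:tau} and~\ref{th:kernel} are proved in Section~\ref{sec:point}, and Theorem~\ref{th:half} in Section~\ref{sec:half}. Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Rogers functions}

A \emph{Rogers function} is a holomorphic function $f$ in $\HH$ with $\re(f(\xi)/\xi)\ge0$. By Herglotz's theorem,
\begin{equation}\label{eq:rogers}
 f(\xi)=A\xi^2+iB\xi+\int_\R\Bigl(\frac{\xi}{\xi+is}+\frac{is\xi}{1+s^2}\Bigr)m(ds),
\end{equation}
where $A\ge0$, $B\in\R$, and $m$ is a measure with $\int(1+s^2)^{-1}m(ds)<\infty$. We extend $f$ to $\re\xi<0$ by the same formula, so that $f(-\bar\xi)=\overline{f(\xi)}$.

Rogers functions are precisely the exponents of L\'evy processes with completely monotone jumps, killed at rate $f(0+)\ge0$; see~\cite{Ro} and~\cite[Theorem~3.3]{K19}. A non-zero Rogers function takes no values in $(-\infty,0]$, and $f(\xi)/\xi^2\to A$ as $\xi\to\infty$ in closed subsectors of $\HH$. Since $X_t$ is not deterministic, $\re(\Psi(\xi)/\xi)>0$ in $\HH$, and $\re\Psi$ is positive and increasing on $(0,\infty)$.

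\begin{proposition}[{\cite[Theorem~4.2]{K19}}]\label{prop:length}
If $f$ is a non-constant Rogers function, then the part of $\{\xi\in\HH:f(\xi)\in(0,\infty)\}$ in $r\le|\xi|\le2r$ has length at most $Cr$, where $C$ is an absolute constant.
\end{proposition}

\begin{lemma}\label{lem:divided}
Let $f$ be given by~\eqref{eq:rogers} and let $\zeta\in\HH$. The function $f(\xi)/((\xi-\zeta)(\xi+\bar\zeta))$, less its principal parts at $\zeta$ and $-\bar\zeta$, equals
\begin{equation}\label{eq:divided}
 A+\int_{\R\setminus\{0\}}\frac{s}{s-i\xi}\,\frac{m(ds)}{|\zeta+is|^2}.
\end{equation}
It does not change if a constant is added to $f$.
\end{lemma}

\begin{proof}
This function is the second divided difference of $f$ at $\xi,\zeta,-\bar\zeta$. That difference is $0$ for affine functions and $1$ for $\xi^2$. For $\xi/(\xi+is)=1-is/(\xi+is)$ it is $is/((\xi+is)|\zeta+is|^2)$.
\end{proof}

Note that $s/(s-i\xi)$ is the Fourier transform of $|s|e^{-sx}\ind_{\{sx>0\}}$.

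\subsection{Hardy spaces and Laplace transforms}

For a simply connected domain $D$, let $\hardy(D)$ consist of the holomorphic functions $F$ such that $|F|^p$ has a harmonic majorant for some $p>0$. This is an algebra, and it is preserved by restriction to subdomains. We use the following classical facts; see~\cite{Du}.

The class $\hardy(D)$ contains bounded functions and functions with positive real part. In a half-plane it contains functions whose imaginary part is a Poisson integral, and so also Cauchy integrals of integrable functions. Its elements have non-tangential boundary values $F^+$ almost everywhere. In the unit disc, a function in $\hardy$ with integrable boundary values belongs to $H^1$ (Smirnov's theorem).

The next lemma is a consequence of Titchmarsh's work on conjugate functions~\cite{Ti}. We give a short proof.

\begin{lemma}\label{lem:positive}
Let $F$ be holomorphic in the upper half-plane, and let $\im F$ be the Poisson integral of a function in $L^1(dx/(1+x^2))$. If $\re F^+\ge0$ almost everywhere, then $\re F\ge0$ and $F^+\in L^1(dx/(1+x^2))$.
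\end{lemma}

\begin{proof}
Pass to the disc, sending a given point to $0$. Let $1/2<p<1$. Kolmogorov's inequality states that $\|F-\re F(0)\|_p^p\le C(1-p)^{-1}\|\im F^+\|_1^p$. Approximating $\im F^+$ in $L^1$ by trigonometric polynomials, we get $(1-p)\|F\|_p^p\to0$ as $p\to1$.

The function $h_p(w)=(\re(-w)^p)_+$, taken to be zero on $[0,\infty)$, is subharmonic in $\C$. For $\re w\ge0$ we have $h_p(w)\le|w|^p\cos(p\pi/2)$. Hence $h_p(F(0))\le\cos(p\pi/2)\|F\|_p^p\to0$. Since $h_p(F(0))\to(-\re F(0))_+$, we conclude that $\re F(0)\ge0$. Finally, a non-negative harmonic function has integrable boundary values.
\end{proof}

We need two inversion lemmas, one in time and one in space.

\begin{lemma}\label{lem:time}
Let $D=\{\re z<1,\ \im z>0\}$ and $\delta>0$. Let $h$ be the Laplace transform of a measure $m$ on $[0,\infty)$, finite for $z>0$. Suppose that $h$ extends to $D$, that $e^{\delta z}h(z)\in\hardy(D)$, and that $e^{\delta z}h^+(z)(2-z)^{-n}$ is integrable over $(-\infty,1)$ for some integer $n\ge2$. Then $m$ has on $(\delta,\infty)$ the density
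\[
 -\frac1\pi\int_0^\infty e^{-t\lambda}\im h^+(-\lambda)\,d\lambda .
\]
\end{lemma}

\begin{proof}
In the sense of distributions, $m=(2-d/dt)^nw$, where
\[
 w(t)=\frac1\pi\im\int_1^{1+i\infty}e^{tz}h(z)(2-z)^{-n}dz .
\]
For $t>\delta$ the integrand is in $\hardy(D)$ and it is integrable along $\partial D$. The conformal map of the disc onto $D$ is explicit, and its derivative is in $\hardy$. By Smirnov's theorem, the integral over $\partial D$ vanishes. Since $h$ is real on $(0,1)$,
\[
 w(t)=-\frac1\pi\int_0^\infty e^{-t\lambda}(2+\lambda)^{-n}\im h^+(-\lambda)\,d\lambda .
\]
It remains to differentiate under the integral sign.
\end{proof}

\begin{lemma}\label{lem:space}
Let $t,C>0$ and $\gamma\in(0,\infty)^n$, and write $|x|=x_1+\dots+x_n$ for $x\in[0,\infty)^n$. Suppose that
\[
 |f_\lambda(x)|\le M_\lambda e^{\lambda\gamma\cdot x+C|x|},\qquad \int_0^\infty M_\lambda e^{-\eta\lambda}d\lambda<\infty\quad\text{for all }\eta>0.
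\]
Let $m$ be a measure on $[0,\infty)^n$ such that for each $\sigma\in[C+1,\infty)^n$ we have $\laplace m(\sigma)<\infty$ and
\[
 \laplace m(\Lambda\gamma+\sigma)=\int_0^\Lambda e^{-t\lambda}\laplace f_\lambda(\Lambda\gamma+\sigma)\,d\lambda+O(e^{-t\Lambda}),\qquad\Lambda\to\infty .
\]
Then $m$ has on $\{\gamma\cdot x<t\}$ the density $J(x)=\int_0^\infty e^{-t\lambda}f_\lambda(x)\,d\lambda$.
\end{lemma}

\begin{proof}
Fix $0<t_0<t$, and put $\Delta=\{\gamma\cdot x\le t_0\}$ and $s=\Lambda\gamma+\sigma$. If $\lambda<\Lambda$ and $x\notin\Delta$, or if $\lambda\ge\Lambda$ and $x\in\Delta$, then
\[
 e^{-s\cdot x}|f_\lambda(x)|\le M_\lambda e^{(\lambda-\Lambda)t_0}e^{-|x|}.
\]
Also, the complement of $\Delta$ contributes $O(e^{-\Lambda t_0})$ to $\laplace m(s)$. Thus, with an error $O(e^{-\Lambda t_0})$, we may restrict both Laplace transforms to $\Delta$ and then extend the integral to all $\lambda>0$. This shows that
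\[
 E(\Lambda)=\int_\Delta e^{\Lambda(t_0-\gamma\cdot x)}e^{-\sigma\cdot x}\bigl(m(dx)-J(x)dx\bigr)
\]
is bounded for $\Lambda>0$. It is an entire function of exponential type, bounded in $\re\Lambda\le0$. By the Phragm\'en--Lindel\"of principle it is constant.

The equality $E(0)=E(-\infty)$ says that the Laplace transform of the restriction of $m(dx)-J(x)dx$ to $\{\gamma\cdot x<t_0\}$ vanishes at $\sigma$. Since $\sigma$ and $t_0$ are arbitrary, the lemma follows.
\end{proof}

\subsection{L\'evy processes}\label{sec:levy}

From now on $X_t$ has completely monotone jumps, except in the proof of Proposition~\ref{prop:free}(b). General references are~\cite{Be,Sa}.

\begin{lemma}\label{lem:u}
Assume~\eqref{eq:H} and let $z>0$. The $z$-potential measure has a bounded density $u_z$, completely monotone in $|x|$ on each half-line. We have $u_z(0+)-u_z(0-)=j$, and~\eqref{eq:L} holds with $\ell=ij$. Moreover,
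\begin{equation}\label{eq:hit}
 \ex e^{-z\tau_x}=\frac{u_z(x)}{\ph(z)}\quad(x\ne0),\qquad \ph(z)=\frac{u_z(0+)+u_z(0-)+|j|}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Write the Rogers function $\xi^2/(z+\Psi(\xi))$ as in~\eqref{eq:rogers}. For $\xi>0$,
\[
 \re\frac1{z+\Psi(\xi)}=A+\int\frac{m(ds)}{\xi^2+s^2}.
\]
The left-hand side is bounded and integrable, so $A=0$ and $\int(s^{-2}+|s|^{-1})m(ds)<\infty$. We can now rearrange~\eqref{eq:rogers} to
\[
 \frac1{z+\Psi(\xi)}=\frac{iB'}{\xi}+\int\frac{m(ds)}{s(s-i\xi)},
\]
and $B'=0$ by boundedness at $0$. Hence $u_z(x)=\int_{\{sx>0\}}e^{-sx}|s|^{-1}m(ds)$.

As $\xi\to\infty$, $\xi/(z+\Psi(\xi))$ tends to $ij'$, where $j'=u_z(0+)-u_z(0-)$. So $\ell=ij'$. If $j'\ne0$, then $\xi^{-2}\re\Psi(\xi)$ is integrable at infinity by~\eqref{eq:H}, and $X_t$ has bounded variation. If $X_t$ has bounded variation, then $\Psi(\xi)/\xi\to-id$, so $d\ne0$ and $j'=1/d$. Thus $j'=j$, and $\ph(z)=\sup_{x\ne0}u_z(x)$.

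By~\cite[Theorem~43.3]{Sa}, $H(x)=\ex e^{-z\tau_x}$ is a positive multiple of $u_z(x)$ for $x\ne0$. Let $M=\sup_{x\ne0}H(x)\le1$, and let $\sigma_n$ be the hitting time of $[x-1/n,x+1/n]$. The process does not jump to $x$, so $H(x)\le M\ex e^{-z\sigma_n}$. By quasi-left continuity, $\sigma_n\uparrow\tau_x$. Hence $M=1$, which gives~\eqref{eq:hit}.
\end{proof}

Let $k$ be the exponent of a L\'evy process $Y_t$ killed at rate $k(0)>0$. Its Wiener--Hopf factors are $k^+(s)=1/\ex e^{-s\sup Y}$ and $k^-(s)=1/\ex e^{s\inf Y}$. They are Bernstein functions, and $k(\xi)=k(0)k^+(-i\xi)k^-(i\xi)$ for $\xi\in\R$. For non-zero $p,q\in i\R$, put
\begin{equation}\label{eq:I}
 I(k;p,q)=\exp\Bigl(\frac1{2\pi i}\int_\R\Bigl(\frac1{\xi-p}-\frac1{\xi-q}\Bigr)\log k(\xi)\,d\xi\Bigr).
\end{equation}
By the residue theorem, for $s,s'>0$,
\begin{equation}\label{eq:BD}
 I(k;is',is)=\frac{k^+(s')}{k^+(s)},\qquad I(k;is,-is')=k(0)k^+(s)k^-(s').
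\end{equation}

A \emph{complete Bernstein function} has the form $w(z)=c_0+c_1z+\int_{(0,\infty)}z(z+v)^{-1}m(dv)$ with $c_0,c_1,m\ge0$. If $w\ne0$, then $w(z)/z$ and $1/w(z)$ are \emph{Stieltjes functions}, that is, they have the form $c+\int_{[0,\infty)}(z+\lambda)^{-1}m(d\lambda)$ with $c,m\ge0$.

\begin{proposition}[{\cite{Ro} and \cite[Theorem~1.1]{K19}}]\label{prop:cbf}
If $k$ is a Rogers function with $k(0+)>0$, then $k^\pm$ are complete Bernstein functions. For $k=z+\Psi$, the expressions $k^+(s')/k^+(s)$, where $0\le s'\le s$, and $zk^+(s)k^-(s')$, where $s,s'\ge0$, are complete Bernstein functions of $z$.
\end{proposition}

\section{Eigenfunctions}\label{sec:eigen}

Throughout this section we assume~\eqref{eq:L}. For $\lambda\in Z$, let $\arc_\lambda\subset\HH$ be the arc of the circle $|\xi|=|\zeta_\lambda|$ which joins $\zeta_\lambda$ with $|\zeta_\lambda|$. Part~(a) of the next lemma is also contained in~\cite{K19}.

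\begin{lemma}\label{lem:roots}
\textup{(a)} The equation $\Psi(\zeta)=\lambda$ has at most one root in $\HH$, and this root is simple. The set $Z$ is open, $\zeta_\lambda$ is real-analytic, and $|\zeta_\lambda|$ strictly increases on each component of $Z$.

\textup{(b)} For $\lambda\in Z$ we have $\lambda/3\le|\Psi|\le3\lambda$ on $\arc_\lambda$.
\end{lemma}

\begin{proof}
The roots are the fixed points of $T(\xi)=\lambda\xi/\Psi(\xi)$, which maps $\HH$ into itself and is not the identity. By the Schwarz--Pick lemma there is at most one fixed point $\zeta$, and $|T'(\zeta)|\le1$, $T'(\zeta)\ne1$. Since $1-T'(\zeta)=\zeta\Psi'(\zeta)/\lambda$, the root is simple. Moreover, $\lambda\zeta'_\lambda/\zeta_\lambda=1/(1-T'(\zeta_\lambda))$ has real part at least $1/2$. This proves~(a).

Let $r=|\zeta_\lambda|$ and, say, $b_\lambda\ge0$. Then $\arc_\lambda$ lies on the hyperbolic geodesic from $r$ to $ir$. The closed hyperbolic disc with centre $\zeta_\lambda$ and with $r$ on its boundary contains $\arc_\lambda$, and $T$ maps it into itself. This disc lies in the horodisc at $ir$ with $r$ on its boundary, which is $|w-(1+i)r|\le r$. Hence $(\sqrt2-1)r\le|T|\le(\sqrt2+1)r$ on $\arc_\lambda$. Since $|\Psi|=\lambda r/|T|$ there, (b) follows.
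\end{proof}

\begin{lemma}\label{lem:G}
Let $\lambda\in Z$. Then $g_\lambda$ is a Rogers function with $g_\lambda(0+)=|\zeta_\lambda|^2/\lambda$. Formula~\eqref{eq:G} defines an integrable function $G_\lambda$, completely monotone in $|x|$ on each half-line. Under~\eqref{eq:H}, $G_\lambda$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:divided} for $\Psi$, the function $1/g_\lambda$ has the form~\eqref{eq:divided}. Since $\xi s/(s-i\xi)=(1/\xi-i/s)^{-1}$ has positive real part in $\HH$, we get $\re(\xi/g_\lambda(\xi))\ge0$. So $g_\lambda$ is a Rogers function. Its value at $0$ is read off from~\eqref{eq:g}.

The residues of $1/(\Psi-\lambda)$ at $\zeta_\lambda$ and $-\overline{\zeta_\lambda}$ are $\zeta'_\lambda$ and $-\overline{\zeta'_\lambda}$. Thus, by Lemma~\ref{lem:divided} for $g_\lambda$, the right-hand side of~\eqref{eq:G} also has the form~\eqref{eq:divided}. It tends to zero at infinity, so $A=0$. Therefore $G_\lambda$ is a mixture, of finite total mass, of the densities $|s|e^{-sx}\ind_{\{sx>0\}}$, and
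\[
 G_\lambda(0+)+G_\lambda(0-)=\frac2\pi\int_0^\infty\re\fourier G_\lambda(\xi)\,d\xi .
\]
The integrand is $\re(1+\Psi(\xi))^{-1}+O(\xi^{-2})$ at infinity, which proves the last claim.
\end{proof}

The curve $\zeta_\lambda$ may run into the imaginary axis infinitely often, so we regularise it. For $0\le\eps\le1$ and $\xi\in\HH$, let
\[
 \Psi^\eps(\xi)=\begin{cases}\Psi(\xi)+\eps\xi&\text{if }\ell\ne0,\\ \Psi(\xi)+\eps\xi+\eps\xi^2&\text{if }\ell=0.\end{cases}
\]
This adds to $X_t$ a small Cauchy process and possibly a small Brownian motion. Objects related to $\Psi^\eps$ carry the superscript $\eps$. Condition~\eqref{eq:L} holds with $\ell^\eps=(\ell^{-1}+\eps)^{-1}$ if $\ell\ne0$, and with $\ell^\eps=0$ otherwise. We put $a_\lambda=0$ for $\lambda\in[0,\infty)\setminus Z$.

\begin{lemma}\label{lem:eps}
\textup{(a)} Uniformly in $\eps\in[0,1]$, we have $|\zeta^\eps_\lambda|\le C(1+\lambda)$, $\zeta^\eps_\lambda\to0$ as $\lambda\to0$, and $|\zeta^\eps_\lambda|$ is bounded away from $0$ when $\lambda$ is.

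\textup{(b)} If $\eps>0$, then $Z^\eps=(0,\infty)$. As $\lambda\to\infty$, we have $\zeta^\eps_\lambda/\lambda\to\ell^\eps\in\HH$ if $\ell\ne0$, while $\zeta^\eps_\lambda/\sqrt\lambda$ has a positive limit if $\ell=0$.

\textup{(c)} We have $\zeta^\eps_\lambda/\lambda\to\ell$ as $\lambda\to\infty$ and $\eps\to0$ jointly, where $\eps\ge0$ and $\lambda\in Z^\eps$.

\textup{(d)} If $\lambda\in Z$, then as $\eps\to0$, $\zeta^\eps_\mu\to\zeta_\mu$ with all derivatives, uniformly for $\mu$ near $\lambda$. If $\lambda\in[0,\infty)\setminus Z$, then $a^\eps_\mu\to0$ as $(\eps,\mu)\to(0,\lambda)$.
\end{lemma}

\begin{proof}
(a) For $r>0$ we have $\re\Psi(r)\le|\Psi(r)|\le|\Psi^\eps(r)|\le|\Psi(r)|+r+r^2$. By~\eqref{eq:L}, $|\Psi(r)|\ge cr$ for $r\ge1$. Now use Lemma~\ref{lem:roots}(b) at $r=|\zeta^\eps_\lambda|$.

(b) Locally uniformly in $\HH$, we have $\Psi^\eps(\lambda\xi)/\lambda\to\xi/\ell^\eps$ if $\ell\ne0$ (by Vitali's theorem), and $\Psi^\eps(\sqrt\lambda\,\xi)/\lambda\to(A+\eps)\xi^2$ if $\ell=0$. By Hurwitz's theorem, all large $\lambda$ are in $Z^\eps$ and the roots behave as stated. Next, $\re(\lambda/\zeta^\eps_\lambda)\ge\eps$, that is, $a^\eps_\lambda\ge\eps|\zeta^\eps_\lambda|^2/\lambda$. Together with~(a), this shows that the open set $Z^\eps$ is closed in $(0,\infty)$.

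(c) The maps $T(\xi)=\lambda\xi/\Psi^\eps(\lambda\xi)$ of $\HH$ into itself converge to the constant $\ell$ on $(0,\infty)$, and so in $\HH$. Their fixed points $w=\zeta^\eps_\lambda/\lambda$ are bounded. By the Schwarz--Pick lemma,
\[
 |T(\xi)-w|^2\re\xi\le|\xi-w|^2\re T(\xi).
\]
Hence any limit point $w_0$ satisfies $|\ell-w_0|^2\re\xi\le|\xi-w_0|^2\re\ell$ for all $\xi\in\HH$. Taking $\xi=w_0+\eta$ with $\eta\to0+$, we get $w_0=\ell$.

(d) The local inverses of $\Psi^\eps$ near $\zeta_\lambda$ converge to that of $\Psi$, which gives the first claim. In the second case the points $\zeta^\eps_\mu$ are bounded, and a limit point in $\HH$ would solve $\Psi(\zeta)=\lambda$.
\end{proof}

Define $S(\lambda,x)=e^{b_\lambda x}\sin(a_\lambda x)/x$ for $\lambda\in Z$, with $S(\lambda,0)=a_\lambda$, and $S(\lambda,x)=0$ for $\lambda\notin Z$. On $Z$,
\begin{equation}\label{eq:S}
 |S(\lambda,x)|\le a_\lambda e^{b_\lambda x},\qquad \partial_\lambda S(\lambda,x)=\re\bigl(\zeta'_\lambda e^{-i\zeta_\lambda x}\bigr).
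\end{equation}
By Proposition~\ref{prop:length} and Lemma~\ref{lem:eps}(a),
\begin{equation}\label{eq:length}
 \int_{Z\cap(0,\Lambda)}|\zeta'_\lambda|\,d\lambda\le C(1+\Lambda).
\end{equation}
By Lemma~\ref{lem:eps}(d), $S(\cdot,x)$ is continuous on $[0,\infty)$. Its derivative integrates to zero over each bounded component of $Z$. So by~\eqref{eq:length} it is locally absolutely continuous, with derivative zero almost everywhere off $Z$.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
(a) Let $\eps>0$ and $t>x\im\ell^\eps$. In
\[
 p^\eps_t(x)=\frac1\pi\re\int_0^\infty e^{-i\xi x-t\Psi^\eps(\xi)}d\xi
\]
we move the contour to the curve $\zeta^\eps_\lambda$. We need to check that the integrals over $\arc^\eps_\lambda$ vanish in the limit. As $\lambda\to0$ this follows from Lemma~\ref{lem:roots}(b).

As $\lambda\to\infty$ we use Lemma~\ref{lem:eps}(b). If $\ell=0$, then $\re\Psi^\eps(\xi)\ge c|\xi|^2$ on the arc. If $\ell\ne0$, the real part of the exponent is $-\re((ix+t/\ell^\eps)\xi)+o(|\xi|)$. The linear term is negative at $\xi=1$ and at $\xi=\ell^\eps$, and so in the whole sector between them.

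Now~\eqref{eq:S} and integration by parts give
\[
 p^\eps_t(x)=\frac t\pi\int_0^\infty e^{-t\lambda}S^\eps(\lambda,x)\,d\lambda .
\]
Let $\eps\to0$. By Lemma~\ref{lem:eps}(a),(c),(d) and dominated convergence, the right-hand side converges to~\eqref{eq:free} locally uniformly in $\{x:jx<t\}$. Since $X^\eps_t\to X_t$ in law, (a) follows.

(b) For $v>0$, consider the function of $x>0$
\[
 q_v(x)=\int_0^1\frac{p_{sx/v}(x)}{sx/v}\,ds=\frac vx\int_0^{x/v}p_t(x)\,\frac{dt}t .
\]
By assumption it is a mixture of completely monotone functions. As $t\to0$, the measures $t^{-1}\pr(X_t\in dx)$ converge vaguely on $(0,\infty)$ to the L\'evy measure $\nu$. Hence for $\chi\in C_c(0,\infty)$, by bounded convergence as $v\to\infty$,
\[
 \int\chi q_v\,dx=\int_0^\infty\frac vs\,\ex\Bigl(\frac{\chi(X_{s/v})}{X_{s/v}};X_{s/v}>s\Bigr)ds\longrightarrow\int\chi\,d\nu .
\]
So the distributional derivatives of $\nu$ on $(0,\infty)$ alternate in sign, and $\nu$ has a completely monotone density there. The same argument applies to $-X_t$.
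\end{proof}

We end this section with a contour which is used twice below. Fix $\eps>0$ and $\lambda>0$, and let $\mu>\lambda$ be large. Follow the curve $\zeta^\eps$ from $0$ to $\zeta^\eps_\mu$, then the arc $\arc^\eps_\mu$, and then the real axis to $+\infty$. Let $\Gamma$ be the union of this path and its image under $\xi\mapsto-\bar\xi$, oriented from $-\infty$ to $+\infty$. It is a simple curve which meets $i\R$ only at $0$.

We choose $\mu$ so that $|\Psi^\eps|>2(\lambda+1)$ on the two arcs and the two half-lines. Then $z+\Psi^\eps$ does not vanish on $\Gamma$ for $z$ in the slit disc
\[
 \Omega=\{|z|<\lambda+1\}\setminus(-\infty,0].
\]
For $z=-\lambda+i\eta$ with small $\eta>0$, the function $z+\Psi^\eps$ has a zero at $\zeta^\eps_\lambda-i\eta(\zeta^\eps_\lambda)'+O(\eta^2)$. It lies to the right of $\Gamma$, that is, below it. By reflection, the zero near $-\overline{\zeta^\eps_\lambda}$ lies above $\Gamma$.

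Let $\Gamma_\lambda$ be obtained from $\Gamma$ by two small indentations, so that
\begin{equation}\label{eq:sides}
 \zeta^\eps_\lambda\text{ lies below }\Gamma_\lambda,\qquad -\overline{\zeta^\eps_\lambda}\text{ lies above }\Gamma_\lambda .
\end{equation}
The indentations do not cross these zeros, and $z+\Psi^\eps\ne0$ on $\Gamma_\lambda$ for all $z$ near $-\lambda$. Thus integrals over $\Gamma$ involving $1/(z+\Psi^\eps)$ or $\log(z+\Psi^\eps)$ continue holomorphically from $\im z>0$ to a neighbourhood of $-\lambda$, as integrals over $\Gamma_\lambda$.

Finally, suppose that a function is holomorphic off $i\R$, integrable over $\R$, and bounded on the arcs $\arc^\eps_{\lambda'}$ and their reflections as $\lambda'\to0$. Then, by Cauchy's theorem, its integrals over $\R$, $\Gamma$ and $\Gamma_\lambda$ agree. The boundedness will always follow from Lemma~\ref{lem:roots}(b).

\section{Eigenfunction expansion in $\R\setminus\{0\}$}\label{sec:point}

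In this section we assume~\eqref{eq:H}. We continue $u_z(x)$ in $z$, find its boundary values first on $-Z$ and then on the rest of the cut, and invert the Laplace transform.

For $\delta>0$, $jx<\delta$ and $z\in\C\setminus(-\infty,0]$, put
\begin{equation}\label{eq:V}
\begin{aligned}
 V_\delta(z,x)&=\frac1\pi\int_0^\infty S(\mu,x)\,e^{-\delta(z+\mu)}\,\frac{1+\delta(z+\mu)}{(z+\mu)^2}\,d\mu\\
 &=\frac1\pi\int_Z\partial_\mu S(\mu,x)\,\frac{e^{-\delta(z+\mu)}}{z+\mu}\,d\mu .
\end{aligned}
\end{equation}
The integrals converge absolutely by Lemma~\ref{lem:eps}(c) and~\eqref{eq:length}, and they agree by integration by parts. By~\eqref{eq:free}, $V_\delta(z,x)=\int_\delta^\infty e^{-zt}p_t(x)\,dt$ for $z>0$.

\begin{lemma}\label{lem:cont}
Let $\delta>0$ and $jx<\delta$, where $x\ne0$ or $x=0\pm$. Then for $z>0$,
\begin{equation}\label{eq:cont}
 u_z(x)=\int_{[0,\delta]}e^{-zt}U_x(dt)+V_\delta(z,x).
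\end{equation}
Here $U_x$ is a measure of mass at most $e^\delta\ph(1)$, weakly continuous in $x$ on each closed half-line. Consequently $u_z(x)$ and $\ph(z)$ extend holomorphically to $\C\setminus(-\infty,0]$, and for some $c\ge0$,
\begin{equation}\label{eq:phi}
 \ph(z)=c+\frac1\pi\int_0^\infty\frac{a_\mu}{(z+\mu)^2}\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For continuous $\chi\ge0$ with compact support in $\{jx<\delta\}$, and $z>0$,
\begin{equation}\label{eq:tested}
 \int_0^\infty e^{-zt}\ex\chi(X_t)\,dt=\int_0^\delta e^{-zt}\ex\chi(X_t)\,dt+\int\chi(x)V_\delta(z,x)\,dx .
\end{equation}
The left-hand side is $\int\chi u_z\,dx$. Let $\chi$ tend to the Dirac mass at $x$, from the appropriate side if $x=0\pm$. The continuity theorem for Laplace transforms gives~\eqref{eq:cont} and the continuity of $U_x$. The bound on the mass is the case $z=1$.

Now take $x=0\pm$ and let $\delta\to0$. The term $V_\delta(z,0)$ increases to the integral term in~\eqref{eq:phi}. The first term in~\eqref{eq:cont} tends to a non-negative limit which does not depend on $z$. This gives~\eqref{eq:phi}.
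\end{proof}

We write $u^+_{-\lambda}(x)$ and $\ph^+(-\lambda)$ for boundary values from the upper half-plane. If $\lambda\in Z$, then $S$ is smooth near $\lambda$. Hence these values exist, and $u^+_{-\lambda}(x)$ is continuous in $x$ on each closed half-line.

\begin{lemma}\label{lem:boundary}
For $\lambda\in Z$,
\begin{equation}\label{eq:uplus}
 u^+_{-\lambda}(x)=-i|\zeta'_\lambda|\,e^{b_\lambda x}e^{-i(a_\lambda|x|-\beta_\lambda\sign x)}+G_\lambda(x),\qquad
 \ph^+(-\lambda)=K_\lambda-ia'_\lambda .
\end{equation}
Moreover,
\begin{equation}\label{eq:onZ}
 |\ph^+(-\lambda)|\ge|\zeta'_\lambda|,\qquad |u^+_{-\lambda}(x)|\le(e^{b_\lambda x}+2)\,|\ph^+(-\lambda)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$, $\check\chi(\xi)=\fourier\chi(-\xi)$ and $\eps>0$. For $z>0$,
\[
 \int_0^\infty e^{-zt}\ex\chi(X^\eps_t)\,dt=\frac1{2\pi}\int_\R\frac{\check\chi(\xi)\,d\xi}{z+\Psi^\eps(\xi)}=\frac1{2\pi}\int_\Gamma\frac{\check\chi(\xi)\,d\xi}{z+\Psi^\eps(\xi)} .
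\]
The last integral continues this function to $\Omega$. Its boundary value at $-\lambda$ is the integral over $\Gamma_\lambda$ with $z=-\lambda$.

Decompose $1/(\Psi^\eps-\lambda)$ according to~\eqref{eq:G}, and write $\zeta=\zeta^\eps_\lambda$. In the term with $\fourier G^\eps_\lambda$ we move the contour back to $\R$. By~\eqref{eq:sides}, in the term with $1/(\xi-\zeta)$ we may move it to a horizontal line above $\zeta$. On that line $1/(\xi-\zeta)$ is the Fourier transform of $-ie^{-i\zeta x}\ind_{\{x>0\}}$. Similarly, on a line below $-\bar\zeta$, the function $1/(\xi+\bar\zeta)$ is the Fourier transform of $ie^{i\bar\zeta x}\ind_{\{x<0\}}$. So the boundary value is
\[
 \int\chi(x)\Bigl(-i\zeta'e^{-i\zeta x}\ind_{\{x>0\}}-i\overline{\zeta'}e^{i\bar\zeta x}\ind_{\{x<0\}}+G^\eps_\lambda(x)\Bigr)dx .
\]

Let $\eps\to0$. By Lemma~\ref{lem:eps}(d), $\zeta$ and $\zeta'$ converge, and $\fourier G^\eps_\lambda\to\fourier G_\lambda$ pointwise. Also $|\fourier G^\eps_\lambda|\le\fourier G^\eps_\lambda(0)$, which stays bounded. Hence the expression above converges to the same one with $\eps=0$.

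On the other hand, the continuation is also given by~\eqref{eq:tested} for $X^\eps_t$, with a large $\delta$ independent of $\eps$. At $z=-\lambda$, the first term on the right clearly converges. So does the boundary value of the second: in the first integral in~\eqref{eq:V}, $S^\eps\to S$ with all derivatives near $\mu=\lambda$, and elsewhere dominated convergence applies. The limit is $\int\chi u^+_{-\lambda}dx$. By continuity in $x$, this proves the first formula in~\eqref{eq:uplus}.

In particular,
\[
 u^+_{-\lambda}(0\pm)=\pm b'_\lambda+G_\lambda(0\pm)-ia'_\lambda .
\]
The identities $u_z(0+)-u_z(0-)=j$ and $2\ph(z)=u_z(0+)+u_z(0-)+|j|$ persist under continuation. The second gives $\ph^+(-\lambda)=K_\lambda-ia'_\lambda$. The first gives $2b'_\lambda=j-G_\lambda(0+)+G_\lambda(0-)$, and so $|b'_\lambda|\le K_\lambda$. Since also $0\le G_\lambda\le2K_\lambda$, we obtain~\eqref{eq:onZ}.
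\end{proof}

The next lemma is the key step. Its proof needs no information about the structure of the complement of $Z$.

\begin{lemma}\label{lem:key}
\textup{(a)} We have $\re\ph>0$ in $\C\setminus(-\infty,0]$, and $\ph^+\in L^1(dx/(1+x^2))$.

\textup{(b)} For almost all $\lambda\in(0,\infty)\setminus Z$, we have $\ph^+(-\lambda)>0$, and $u^+_{-\lambda}(x)$ exists and is real for every $x$.

\textup{(c)} Let $\delta>0$. For almost all $\lambda>0$,
\[
 |u^+_{-\lambda}(x)|\le C(1+\lambda)^2e^{\delta\lambda}|\ph^+(-\lambda)|,
\]
where $C$ is uniform for $x$ in compact subsets of $\{jx<\delta\}$.
\end{lemma}

\begin{proof}
Integration by parts in~\eqref{eq:phi} gives
\[
 \im\ph(z)=\frac1\pi\int_Z a'_\mu\im\frac1{z+\mu}\,d\mu .
\]
By~\eqref{eq:length}, this is the Poisson integral of a function in $L^1(dx/(1+x^2))$. In particular $\ph^+$ exists and is finite almost everywhere.

Let $\lambda\in(0,\infty)\setminus Z$ be such that $\ph^+(-\lambda)$ is finite. For $\eta>0$,
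\[
 \eta\Bigl(c+\frac1\pi\int_0^\infty\frac{a_\mu\,d\mu}{(\mu-\lambda)^2+\eta^2}\Bigr)=\int_0^\eta\re\ph(-\lambda+iy)\,dy .
\]
Indeed, the derivatives in $\eta$ agree by~\eqref{eq:phi}. Both sides vanish as $\eta\to0$, because $a_\mu$ is continuous and $a_\lambda=0$. Divide by $\eta$ and let $\eta\to0$. By monotone convergence, $\int a_\mu(\mu-\lambda)^{-2}d\mu$ is finite.

We may therefore let $z=-\lambda+i\eta\to-\lambda$ under the integral sign in~\eqref{eq:phi}. Since $|\mu-\lambda|\le(1+\mu)(1+\lambda)$, we get
\begin{equation}\label{eq:offZ}
 \ph^+(-\lambda)=c+\frac1\pi\int_0^\infty\frac{a_\mu\,d\mu}{(\mu-\lambda)^2}\ge\frac{\ph(1)}{(1+\lambda)^2}>0 .
\end{equation}

By~\eqref{eq:S} and Lemma~\ref{lem:eps}(c), we have $(1+\mu)e^{-\delta\mu}|S(\mu,x)|\le Ca_\mu$. So the same passage to the limit is allowed in the first integral in~\eqref{eq:V}. The limit is real, and its modulus is at most $C(1+\lambda)e^{\delta\lambda}\ph^+(-\lambda)$. At $z=-\lambda$, the first term in~\eqref{eq:cont} is real and at most $Ce^{\delta\lambda}$. Together with~\eqref{eq:offZ}, this proves~(b), and~(c) off $Z$. On $Z$, (c) follows from~\eqref{eq:onZ}.

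We now know that $\re\ph^+\ge0$ almost everywhere: on $-Z$ by~\eqref{eq:uplus}, on the rest of the cut by~\eqref{eq:offZ}, and on $(0,\infty)$ trivially. Lemma~\ref{lem:positive} gives the integrability of $\ph^+$ and $\re\ph\ge0$ in the upper half-plane. By reflection this holds in the slit plane. The inequality is strict by the minimum principle, as $\ph(1)>0$.
\end{proof}

Let $D$ be the quadrant of Lemma~\ref{lem:time}. By~\eqref{eq:V} and~\eqref{eq:cont}, $e^{\delta z}u_z(x)$ is the sum of a function bounded in $D$ and the Cauchy integral of an integrable function. Together with Lemma~\ref{lem:key}(a), this gives
\begin{equation}\label{eq:hardy}
 e^{\delta z}u_z(x)\in\hardy(D)\quad\text{for }\delta>(jx)_+,\qquad 1/\ph\in\hardy(D).
\end{equation}
The first statement remains true after integration in $x$ against a bounded function with compact support in $\{jx<\delta\}$.

\begin{proof}[Proof of Theorem~\ref{th:tau}]
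Let $\delta>(jx)_+$ and $h(z)=\ex e^{-z\tau_x}=u_z(x)/\ph(z)$. By~\eqref{eq:hardy} and Lemma~\ref{lem:key}(c), Lemma~\ref{lem:time} applies. By Lemma~\ref{lem:key}(b), $\im h^+(-\lambda)=0$ almost everywhere off $Z$.

On $Z$ we have $\ph^+(-\lambda)=-i|\ph^+(-\lambda)|e^{i\thet_\lambda}$ and $|\ph^+(-\lambda)|=|\zeta'_\lambda|/c_\lambda$. Hence, by~\eqref{eq:uplus},
\[
 h^+(-\lambda)=c_\lambda e^{b_\lambda x}e^{-i(a_\lambda|x|+\thet_\lambda-\beta_\lambda\sign x)}+\frac{ic_\lambda e^{-i\thet_\lambda}}{|\zeta'_\lambda|}\,G_\lambda(x).
\]
This means that
\begin{equation}\label{eq:imH}
 -\im\frac{u^+_{-\lambda}(x)}{\ph^+(-\lambda)}=c_\lambda F_\lambda(x),
\end{equation}
and~\eqref{eq:tau} follows. The properties of $G_\lambda$ were proved in Lemma~\ref{lem:G}. The bounds $c_\lambda\le1$ and $|c_\lambda F_\lambda(x)|\le e^{b_\lambda x}+2$ follow from~\eqref{eq:onZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
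By the strong Markov property, the $z$-potential density of the killed process is
\[
 v_z(x,y)=u_z(y-x)-\frac{u_z(-x)u_z(y)}{\ph(z)} .
\]
Let $\delta_1>(-jx)_+$, $\delta_2>0$ and $\delta=\delta_1+\delta_2$. Let $\chi\ge0$ be continuous, with compact support in $\{jy<\delta_2\}$. On that support $j(y-x)<\delta$.

The function $h(z)=\int\chi(y)v_z(x,y)\,dy$ is the Laplace transform of the right-continuous function $t\mapsto\ex_x(\chi(X_t);t<\tau_0)$. By~\eqref{eq:hardy}, $e^{\delta z}h(z)\in\hardy(D)$. By Lemma~\ref{lem:key}(c),
\[
 |v^+_{-\lambda}(x,y)|\le C(1+\lambda)^4e^{\delta\lambda}|\ph^+(-\lambda)|,
\]
and $0\le v_z\le\ph(z)$ for $z>0$. In view of Lemma~\ref{lem:key}(a), we may apply Lemma~\ref{lem:time} and Fubini's theorem. With Lemma~\ref{lem:key}(b), they show that for $t>\delta$ and $jy<\delta_2$ the density is given by the absolutely convergent integral
\[
 -\frac1\pi\int_Z e^{-t\lambda}\im v^+_{-\lambda}(x,y)\,d\lambda .
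\]

It remains to evaluate the integrand. On each component of $Z$, the function $a_\lambda$ is analytic and positive, and it vanishes at the left endpoint. So the zeros of $a'_\lambda$ are isolated. Fix $\lambda\in Z$ with $a'_\lambda\ne0$, and drop it from the notation. As in~\cite{K12}, we use the identity
\[
 \im\frac{w_1w_2}{w}=\frac{\im w_1\im w_2-|w|^2\im(w_1/w)\im(w_2/w)}{\im w},
\]
with $w_1=u^+(-x)$, $w_2=u^+(y)$ and $w=\ph^+$. By~\eqref{eq:uplus}, we have $-\im u^+(x)=|\zeta'|e^{bx}\cos(ax-\beta)$ for both signs of $x$, and $-\im\ph^+=a'=|\zeta'|\cos\beta$. Using also~\eqref{eq:imH}, we find that $-\im v^+(x,y)$ equals
\[
 \frac{|\zeta'|^2}{a'}\Bigl(F(-x)F(y)+e^{b(y-x)}\bigl(\cos\beta\cos(ay-ax-\beta)-\cos(ax+\beta)\cos(ay-\beta)\bigr)\Bigr).
\]
The inner bracket is $\sin(ax)\sin(ay)$, and~\eqref{eq:kernel} follows.
\end{proof}

\section{Eigenfunction expansion in the half-line}\label{sec:half}

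We now assume only~\eqref{eq:L}. When $b_\lambda$ is unbounded, no single $s$ lies in the range of~\eqref{eq:Fpm} for all $\lambda$, so the Laplace transform cannot simply be inverted under the integral sign. We identify the spectral measure only on a bounded interval, and control the rest by its positivity and Lemma~\ref{lem:space}.

Fix $\gamma_\pm>(\pm j)_+$. By Lemma~\ref{lem:eps}(a),(c), there is $C_0$ such that for all small $\eps\ge0$,
\begin{equation}\label{eq:gamma}
 (\pm b^\eps_\lambda)_++2\le\gamma_\pm\lambda+C_0,\qquad\lambda\in Z^\eps .
\end{equation}

\begin{lemma}\label{lem:bounds}
\textup{(a)} For $s,\lambda_0>0$ we have $(g^\eps_\lambda)^\pm(s)\le C(1+\lambda)^2$, uniformly in $\eps\in[0,1]$ and $\lambda\in Z^\eps\cap[\lambda_0,\infty)$.

\textup{(b)} Formula~\eqref{eq:Fpm} defines continuous functions, and
\[
 |F^\pm_\lambda(x)|\le a_\lambda(1+|b_\lambda|)\,g^\pm_\lambda(1)\,e^{(\gamma_\pm\lambda+C_0)x}.
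\]
\end{lemma}

\begin{proof}
(a) Write $g=g^\eps_\lambda$ and $r=|\zeta^\eps_\lambda|$. A complete Bernstein function $w$ satisfies $w(\xi)\le\re w(i\xi)+\im w(i\xi)\le\sqrt2\,|w(i\xi)|$ for $\xi>0$. Since $|g^\pm|\ge1$ on $i\R$, the factorisation gives $g^\pm(\xi)\le\sqrt2\,|g(\xi)|/g(0)$.

Take $\xi=s+C_1(1+\lambda)$, with $C_1$ so large that $|\Psi^\eps(\xi)|\ge2\lambda$. Then $g^\pm(s)\le g^\pm(\xi)\le\sqrt2\,(\xi+r)^2/r^2$, and Lemma~\ref{lem:eps}(a) applies.

(b) The function $g^\pm_\lambda(s)/s$ is the Laplace transform of a measure $N$, and $N([0,x])\le e^xg^\pm_\lambda(1)$. This measure has no atoms except possibly at $0$. The function $F^\pm_\lambda$ is the convolution of $N$ with the derivative of $e^{\pm b_\lambda x}\sin(a_\lambda x)$. That derivative is bounded in modulus by $a_\lambda(1+|b_\lambda|x)e^{(\pm b_\lambda)_+x}$. It remains to use~\eqref{eq:gamma}.
\end{proof}

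For $s,s'\ge1$, let
\[
 q_1(t)=\ex e^{-s\overline X_t},\qquad q_2(t)=\int_0^\infty e^{-s'x}\,\ex_x(e^{-sX_t};\underline X_t>0)\,dx .
\]
Put $k=z+\Psi$. By the Wiener--Hopf factorisation,
\[
 \laplace q_1(z)=\frac1{zk^+(s)},\qquad \laplace q_2(z)=\frac1{(s+s')zk^+(s)k^-(s')} .
\]
These are Stieltjes functions by Proposition~\ref{prop:cbf}. Since $q_1,q_2\le1$, we have $q_n=\laplace m_n$ for measures $m_1,m_2$ on $[0,\infty)$ of mass at most $1$. Letting $t\to\infty$, we see that $m_1(\{0\})=\ex e^{-s\overline X_\infty}$ and $m_2(\{0\})=0$.

The next lemma is a version of the formulae for Laplace transforms in~\cite{K22}.

\begin{lemma}\label{lem:measures}
Let $\Lambda>0$, $s\ge\gamma_+\Lambda+C_0+1$ and $s'\ge\gamma_-\Lambda+C_0+1$. On $(0,\Lambda)$,
\[
 m_1(d\lambda)=\frac{s\,\laplace F^+_\lambda(s)}{\pi\lambda}\,\ind_Z(\lambda)\,d\lambda,\qquad
 m_2(d\lambda)=\frac{|\zeta_\lambda|^2\,\laplace F^-_\lambda(s')\,\laplace F^+_\lambda(s)}{\pi\lambda a_\lambda}\,\ind_Z(\lambda)\,d\lambda .
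\]
\end{lemma}

\begin{proof}
First let $\eps>0$ be small. Write $\zeta=a+ib=\zeta^\eps_\lambda$ and $g=g^\eps_\lambda$. In~\eqref{eq:I} with $k=z+\Psi^\eps$, move the contour to $\Gamma$, continue in $z$ through $\Omega$, and pass to $\Gamma_\lambda$. At $z=-\lambda$ the logarithm becomes a continuous branch of $\log(\Psi^\eps-\lambda)$ along $\Gamma_\lambda$. Up to a constant in $2\pi i\mathbf Z$, this branch is
\[
 \log(\xi-\zeta)+\log(\xi+\bar\zeta)-\log g(\xi).
\]

By~\eqref{eq:sides}, the first term is holomorphic above $\Gamma_\lambda$ and the second below it, so their integrals are given by residues. In the third we move the contour back to $\R$ and use~\eqref{eq:BD}. For $0<s_0<s$, the boundary values of $I(z+\Psi^\eps;is_0,is)$ and $I(z+\Psi^\eps;is,-is')$ at $-\lambda$ are therefore
\[
 \frac{s_0-b+ia}{s-b+ia}\,\frac{g^+(s)}{g^+(s_0)}\qquad\text{and}\qquad\frac{(s-b+ia)(s'+b+ia)}{g(0)g^+(s)g^-(s')} .
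\]

We apply the Stieltjes inversion formula. On $(0,\infty)$, the representing measure of $k^+(s_0)/(zk^+(s))$ and the measure $m^\eps_2$ have the densities
\[
 \frac{a(s-s_0)}{\pi\lambda((s-b)^2+a^2)}\,\frac{g^+(s)}{g^+(s_0)}\qquad\text{and}\qquad
 \frac{a|\zeta|^2g^+(s)g^-(s')}{\pi\lambda((s-b)^2+a^2)((s'+b)^2+a^2)} .
\]

Let $s_0\to0$ and then $\eps\to0$. The Stieltjes functions converge pointwise to $\laplace q_1$ and $\laplace q_2$, so the measures converge vaguely to $m_1$ and $m_2$. By~\eqref{eq:gamma}, we have $s-b\ge1$ and $s'+b\ge1$ for $\lambda<\Lambda$. So by Lemma~\ref{lem:bounds}(a) the densities are uniformly bounded on compact subsets of $(0,\Lambda)$.

Off $Z$ the densities tend to zero, since $a^\eps_\lambda\to0$. On $Z$ the exponents $g^\eps_\lambda$ converge to $g_\lambda$. Hence the corresponding killed processes converge in law, and their Wiener--Hopf factors converge as well. The lemma follows by bounded convergence.
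\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
We use Lemma~\ref{lem:space} twice, with $C=C_0$ and with $f_\lambda=0$ off $Z$. For~\eqref{eq:sup}, take $n=1$, $\gamma=\gamma_+$ and
\[
 m(dx)=\pr(\overline X_t\le x<\overline X_\infty)\,dx,\qquad f_\lambda(x)=\frac{F^+_\lambda(x)}{\pi\lambda}.
\]
Then $\laplace m(s)=s^{-1}\int_{(0,\infty)}e^{-t\lambda}m_1(d\lambda)$. For~\eqref{eq:halfkernel}, take $n=2$, $\gamma=(\gamma_-,\gamma_+)$ and
\[
 m(dx,dy)=\pr_x(X_t\in dy,\,\underline X_t>0)\,dx,\qquad f_\lambda(x,y)=\frac{|\zeta_\lambda|^2F^-_\lambda(x)F^+_\lambda(y)}{\pi\lambda a_\lambda}.
\]
Then $\laplace m(s',s)=\int_{(0,\infty)}e^{-t\lambda}m_2(d\lambda)$.

In both cases Lemma~\ref{lem:measures} identifies the integral over $(0,\Lambda)$, and the integral over $[\Lambda,\infty)$ is at most $e^{-t\Lambda}$. By Lemma~\ref{lem:bounds}(b), we may take, respectively,
\[
 M_\lambda=\frac{a_\lambda(1+|b_\lambda|)g^+_\lambda(1)}{\lambda},\qquad
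 M_\lambda=\frac{a_\lambda|\zeta_\lambda|^2(1+|b_\lambda|)^2g^+_\lambda(1)g^-_\lambda(1)}{\lambda}.
\]
For $\lambda\ge1$ these grow at most polynomially, by Lemma~\ref{lem:bounds}(a). On $(0,1)$ they are bounded by multiples of the densities in Lemma~\ref{lem:measures} with $\Lambda=1$, and so they are integrable.

Thus Lemma~\ref{lem:space} applies. Since $\gamma_\pm>(\pm j)_+$ were arbitrary, both formulae hold for almost all $x$ in the stated ranges. Their right-hand sides are continuous. The left-hand side of~\eqref{eq:sup} is right-continuous in $x$, and $\ex_x(\chi(X_t);\underline X_t>0)$ is left-continuous in $x$ for $\chi\in C_c(\R)$. So the formulae hold for all such $x$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
A strictly stable process of index $\alpha\in(1,2]$ has, after a change of scale, the exponent $\Psi(\xi)=(e^{-i\beta}\xi)^\alpha$ with $|\beta|\le\pi/\alpha-\pi/2$. Here $Z=(0,\infty)$, $\zeta_\lambda=\lambda^{1/\alpha}e^{i\beta}$ and $\beta_\lambda=\beta$.

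By scaling, $\ph(z)$ is a multiple of $z^{1/\alpha-1}$. So~\eqref{eq:uplus} gives $\thet_\lambda=\pi/\alpha-\pi/2$ and $c_\lambda=\sin(\pi/\alpha)/\cos\beta$. Since $F_\lambda(x)=F_1(\lambda^{1/\alpha}x)$,
\[
 \frac{\pr(\tau_x\in dt)}{dt}=\frac{\sin(\pi/\alpha)}{\pi\cos\beta}\int_0^\infty e^{-t\lambda}F_1(\lambda^{1/\alpha}x)\,d\lambda .
\]
This is the case treated in~\cite{Mu}.
\end{example}

\begin{example}
A symmetric stable process with drift $d>0$ has the exponent $\Psi(\xi)=\xi^\alpha-id\xi$. Let $\alpha\in(0,2)\setminus\{1\}$. Then~\eqref{eq:H} holds, $Z=(0,\infty)$, and $\zeta_\lambda=re^{i\theta}$, where
\[
 r^{\alpha-1}=\frac{d\cos\theta}{\sin(\alpha\theta)},\qquad \lambda=\frac{d\,r\cos((\alpha-1)\theta)}{\sin(\alpha\theta)},\qquad 0<\theta<\frac\pi2 .
\]
If $\alpha>1$, all our formulae hold for every $t>0$. If $\alpha<1$, they hold with $j=1/d$. In the latter case $\Arg\zeta_\lambda\to\pi/2$ as $\lambda\to\infty$.
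\end{example}

\begin{example}\label{ex:risk}
Let $X_t$ have unit drift and, at unit rate, negative jumps whose sizes are exponential with mean $1$. Then $\Psi(\xi)=\xi^2/(1+i\xi)$, $j=1$, $Z=(0,4)$ and $\zeta_\lambda=\sqrt{\lambda-\lambda^2/4}+i\lambda/2$. We find that $G_\lambda=0$, $K_\lambda=1/2$, $c_\lambda=1$ and $\thet_\lambda=\beta_\lambda$. For $t>x>0$,
\[
 \frac{\pr(\tau_x\in dt)}{dt}=\frac1\pi\int_0^4e^{-t\lambda+\lambda x/2}\sin\Bigl(x\sqrt{\lambda-\lambda^2/4}\Bigr)d\lambda .
\]
By~\eqref{eq:free} this equals $(x/t)p_t(x)$, in agreement with Kendall's identity. The right-hand side is a non-zero entire function of $t$, whereas $\tau_x\ge x$. So the threshold in Theorem~\ref{th:tau} cannot be lowered.
\end{example}

\begin{example}
Adding a Brownian motion to the last process, take $\Psi(\xi)=\xi^2/9+\xi^2/(1+i\xi)$. With $\xi=is$, the equation $\Psi(\xi)=\lambda$ becomes $s^2/(s-1)-s^2/9=\lambda$, which reduces to a cubic. On $(1,\infty)$ the left-hand side has critical points $5/2$ and $4$, with values $125/36$ and $32/9$. All three roots are real precisely when $\lambda$ lies between these values. Hence
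\[
 Z=(0,\tfrac{125}{36})\cup(\tfrac{32}9,\infty).
\]
The expansions hold for all $t>0$, and the set of eigenvalues has a gap. This cannot happen for a symmetric process.
\end{example}

\end{document}
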